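# Robust quantum data processing and two-way error correction

Claude

*Autonomous unpublished manuscript*

### Abstract

Schumacher and Nielsen showed that the receiver of a noisy channel cannot increase its coherent information, and that perfect error correction is possible exactly when none has been lost. We extend their inequality and its converse for error correction to processing that succeeds only approximately and in which the sender may take part. The bounds contain variances of information in place of dimensions. In particular, suppose that some protocol with two-way classical communication, or any PPT operation, corrects the channel with entanglement infidelity $\epsilon$. Then the receiver alone achieves infidelity at most $2\epsilon+4\sqrt{V\epsilon}$, where $V$ is the varentropy of the input. This has the optimal order for all $V$ and $\epsilon$, and it follows from a logarithmic inequality in which both constants are optimal.

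## 1. Introduction

Our subject is the processing of quantum information after a noisy channel, when the processing is imperfect and the sender is allowed to help. The starting point is the work of Schumacher and Nielsen [1]. We first describe the setting and what is known about it.

All systems are finite-dimensional and logarithms are natural. Powers and logarithms of positive operators are taken on their supports.

A system $Q$ has a state $\rho_Q$ with purification $|\Psi_{RQ}\rangle$. The sender keeps $R$ and passes $Q$ through a channel $\mathcal N$ with output $B$. The resulting state $\rho_{RB}$ has a purification $|\psi_{RBE}\rangle$, where $E$ is the environment. A second channel $\Lambda$ is then applied, with the aim of producing a target state $\sigma$:

$$
\Psi_{RQ}\ \xrightarrow{\ \ \mathrm{id}\otimes\mathcal N\ \ }\ \rho_{RB}\ \xrightarrow{\ \ \Lambda\ \ }\ \Lambda(\rho_{RB})\ \approx\ \sigma_{R'B'} .
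$$

We consider two classes of second stages.

- A *local decoder* has the form $\Lambda=\mathrm{id}_R\otimes\mathcal D$.
- A *PPT operation* is a channel for which $\Gamma\circ\Lambda\circ\Gamma$ is also a channel, where $\Gamma$ transposes the sender's system [2]. This class contains every protocol of local operations and classical communication (LOCC), with any number of rounds.

The coherent information of a state is $I(\sigma)=S(\sigma_{B'})-S(\sigma_{R'B'})$. We write

$$
S=S(\rho_Q),\qquad I_e=I(\rho_{RB}),\qquad \delta=S-I_e .
$$

Reference [1] proves that $I(\Lambda(\rho_{RB}))\le I_e$ for every local decoder. It also proves that some local decoder restores $\Psi$ exactly if and only if $\delta=0$.

The "if" part has a dimension-free approximate form: fidelity $e^{-\delta}$ can always be achieved [3, 4, 5]. The inequality and the "only if" part have been made approximate through Fano inequalities and continuity bounds [6, 7, 8, 9], which depend on the dimension.

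Less is known when the sender takes part. Schumacher and Westmoreland [10] showed that perfect correction by LOCC implies perfect correction without communication. Buscemi [11] showed that a small loss of entanglement implies approximate correctability. To pass from the fidelity of an LOCC protocol to a loss of entanglement, however, one needs a continuity bound, and this brings in the logarithm of the dimension.

We remove the dimension in both settings. The main results are the data processing inequalities (10)–(12) and the error correction bound (15). Section 8 shows in what sense they are optimal.

## 2. Entanglement fidelity

We use the fidelity $F(\alpha,\beta)=\|\sqrt\alpha\sqrt\beta\|_1^2$. Let $F_{\rm loc}$ and $F_{\rm PPT}$ be the largest values of $\langle\Psi|\Lambda(\rho_{RB})|\Psi\rangle$ over local decoders and over PPT operations, respectively.

If $\mathcal N$ has Kraus operators $A_\mu$, the *Petz decoder* has Kraus operators $\rho_Q^{1/2}A_\mu^\dagger\rho_B^{-1/2}$ on the support of $\rho_B$. Its entanglement fidelity is

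$$
F_P=\sum_{\mu\nu}\big|\mathrm{Tr}\,\rho_Q^{3/2}A_\mu^\dagger\rho_B^{-1/2}A_\nu\big|^2 .
$$

Put $K=\rho_R^{1/2}\otimes\rho_B^{-1/2}$. Since $\rho_R^{1/2}|\Psi\rangle=\rho_Q^{1/2}|\Psi\rangle$, each trace in this sum equals $\langle\Psi|A_\mu^\dagger KA_\nu|\Psi\rangle$. This gives the known formula [5]

$$
F_P=\big\|K^{1/2}\rho_{RB}K^{1/2}\big\|_2^2 . \tag{1}
$$

The known relations among these quantities are

$$
e^{-\delta}\le F_P\le F_{\rm loc}\le F_{\rm PPT},\qquad F_{\rm loc}^2\le F_P . \tag{2}
$$

The first inequality is in [5, Corollary 5], which builds on [4]. The last is the theorem of Barnum and Knill [12]. None of them bounds $F_{\rm PPT}$ from above.

## 3. Fluctuations of coherent information

Let $|s_{R'B'G}\rangle$ purify $\sigma$. By the Schmidt decomposition,

$$
f(\sigma_G)|s\rangle=f(\sigma_{R'B'})|s\rangle \tag{3}
$$

for every function $f$. The observable $\ln\sigma_G-\ln\sigma_{B'}$ therefore has mean $I(\sigma)$ in the state $|s\rangle$, and its variance is

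$$
V_c(\sigma)=\mathrm{Tr}\,\sigma(\ln\sigma_{R'B'}-\ln\sigma_{B'})^2-I(\sigma)^2 .
$$

For $\sigma=\Psi$ the mean is $S$, and the variance is the *varentropy* of the input,

$$
V=\mathrm{Tr}\,\rho_Q(\ln\rho_Q)^2-S^2 .
$$

It vanishes when $\rho_Q$ is maximally mixed on a code subspace of any size.

Put $\tau=\rho_R\otimes\rho_B$. In the state $|\psi\rangle$, the observable $\ln\rho_E-\ln\rho_R-\ln\rho_B$ has mean $S+I_e$ and variance

$$
V_m=\mathrm{Tr}\,\rho_{RB}(\ln\rho_{RB}-\ln\tau)^2-(S+I_e)^2 .
$$

These are the information variances of second-order coding theory [13]; see [14] for the single-shot role of the varentropy. They will appear multiplied by the function

$$
g(F)=\sqrt{(1-F)/F}.
$$

## 4. Partial transposition

We need three facts about $\Gamma$. First, channels contract the trace norm of Hermitian operators, so a PPT operation satisfies

$$
\|\Lambda(X)^\Gamma\|_1\le\|X^\Gamma\|_1\qquad (X=X^\dagger). \tag{4}
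$$

Second, for an operator $W$ on $R'B'$,

$$
W\ge0,\quad \mathrm{Tr}_{R'}W\le 1\quad\Longrightarrow\quad\|W^\Gamma\|_\infty\le1 . \tag{5}
$$

To see this, write $W=\sum_{ij}|i\rangle\langle j|\otimes C_i^\dagger C_j$, so that $\sum_iC_i^\dagger C_i\le1$. For any vector $|x\rangle=\sum_i|i\rangle\otimes|x_i\rangle$,

$$
|\langle x|W^\Gamma|x\rangle|=\Big|\sum_{ij}\langle C_ix_j|C_jx_i\rangle\Big|\le\sum_{ij}\|C_ix_j\|^2\le\|x\|^2 .
$$

Since $W^\Gamma$ is Hermitian, (5) follows.

Third, for every operator $Y$ on $RB$,

$$
\big\|(\tau^{1/4}Y\tau^{1/4})^\Gamma\big\|_1\le\|Y\|_2 . \tag{6}
$$

Indeed, the operator on the left is $\tilde\tau^{1/4}Y^\Gamma\tilde\tau^{1/4}$, where $\tilde\tau=\rho_R^T\otimes\rho_B$ is a state. Hölder's inequality with exponents $4,2,4$ bounds its trace norm by $\|Y^\Gamma\|_2=\|Y\|_2$.

Weighted Hilbert–Schmidt estimates of this kind, and the three-lines theorem used below, were also applied by Lami [15] to bound asymptotic rates of PPT distillation.

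## 5. An inequality for amplitudes

Let $T$ be a contraction between two Hilbert spaces. Let $a$ be a unit vector and $H$ a Hermitian operator on the first space, and let $b$ and $J$ be the same on the second. Write $\langle H\rangle$ and $\Delta H$ for the mean and standard deviation in $a$, and $\langle J\rangle$ and $\Delta J$ for those in $b$. Define

$$
h(z)=\langle b|e^{zJ}\,T\,e^{-zH}|a\rangle .
$$

*If $|h(0)|^2\ge F>0$ and $|h(\tfrac12+it)|^2\le c$ for all real $t$, then*

$$
\langle J\rangle\le\langle H\rangle+\ln c+\ln\frac1F+(\Delta H+\Delta J)\,g(F). \tag{7}
$$

The idea of the proof is to compare two estimates for the slope of $|h|$ at a place where it is largest on the imaginary axis.

Subtracting the means from $H$ and $J$ replaces $c$ by $c\,e^{\langle H\rangle-\langle J\rangle}$. We may therefore assume that both means vanish. The function $h$ is a finite sum of exponentials with real exponents, so $h$ and $h''$ are bounded on the strip $0\le\mathrm{Re}\,z\le\frac12$. Put $m=\sup_t|h(it)|$, so that $\sqrt F\le m\le1$. Hadamard's three-lines theorem gives

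$$
|h(x+it)|\le m\,(c/m^2)^x,\qquad 0\le x\le\tfrac12 . \tag{8}
$$

For the opposite estimate, set $a_t=e^{-itH}a$ and $b_t=e^{-itJ}b$. Then

$$
h(it)=\langle b_t|Ta_t\rangle,\qquad h'(it)=\langle Jb_t|Ta_t\rangle-\langle T^\dagger b_t|Ha_t\rangle .
$$

The vector $Jb_t$ is orthogonal to $b_t$ and has norm $\Delta J$. The component of $Ta_t$ orthogonal to $b_t$ has norm at most $\sqrt{1-|h(it)|^2}$. The same reasoning applies to the second term. With $u=\Delta H+\Delta J$, we obtain $|h'(it)|\le u\sqrt{1-|h(it)|^2}$. Taylor's theorem then gives

$$
|h(x+it)|\ge|h(it)|-xu\sqrt{1-|h(it)|^2}-Cx^2 ,
$$

with $C$ independent of $t$.

Let $t$ run through a sequence along which $|h(it)|\to m$. Comparison with (8) yields

$$
m-xu\sqrt{1-m^2}-Cx^2\le m\,(c/m^2)^x .
$$

Subtracting $m$, dividing by $mx$ and letting $x\downarrow0$, we find

$$
0\le\ln c+\ln\frac1{m^2}+u\,g(m^2).
$$

The right side decreases with $m$, and $m^2\ge F$. This proves (7).

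The term $(\Delta H+\Delta J)g(F)$ has the form of Fleming's bound [16] on the difference between the means of one observable in two states. In (7) the two observables are different, and the hypothesis at $\mathrm{Re}\,z=\frac12$ is what relates them. Complex interpolation was applied to recovery problems by Wilde [17].

## 6. Quantum data processing inequalities

Suppose that $F(\Lambda(\rho_{RB}),\sigma)\ge F>0$. A unitary representation of $\Lambda$ gives an isometry $T$ from $RBE$ to $R'B'G$, where $G$ consists of $E$ and the environment of $\Lambda$. We take the latter large enough that $G$ can purify $\sigma$. By Uhlmann's theorem, $\sigma$ has a purification $|s\rangle$ with $|\langle s|T|\psi\rangle|^2\ge F$.

We apply (7) with

$$
a=\psi,\qquad b=s,\qquad J=\ln\sigma_G-\ln\sigma_{B'} .
$$

Then $\langle J\rangle=I(\sigma)$ and $\Delta J=\sqrt{V_c(\sigma)}$. The observable $H$ is still free.

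Let $z=\frac12+it$. By (3),

$$
h(z)=\langle s|\sigma_{R'B'}^{z}\,\sigma_{B'}^{-z}\,Te^{-zH}|\psi\rangle .
$$

The Cauchy–Schwarz inequality gives

$$
|h(z)|^2\le\mathrm{Tr}\,W_t\,\Lambda(X_t), \tag{9}
$$

where

$$
W_t=\sigma_{B'}^{-\bar z}\,\sigma_{R'B'}\,\sigma_{B'}^{-z},\qquad X_t=\mathrm{Tr}_E\big(e^{-zH}|\psi\rangle\langle\psi|e^{-\bar zH}\big).
$$

The operator $W_t$ is positive, and $\mathrm{Tr}_{R'}W_t$ is a projection. We now make three choices of $H$.

First let $\Lambda=\mathrm{id}\otimes\mathcal D$ be a local decoder, and take $H=\ln\rho_E-\ln\rho_B$. Its mean is $I_e$ and its variance is $V_c(\rho_{RB})$. Applying (3) to $\psi$, and writing $\Pi$ for the support projection of $\rho_{RB}$, we have

$$
X_t=\rho_B^{z}\,\Pi\,\rho_B^{\bar z}\le 1_R\otimes\rho_B .
$$

The right side of (9) is thus at most $\mathrm{Tr}\,W_t(1\otimes\mathcal D(\rho_B))\le1$, and we may take $c=1$.

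For the other two choices, let $\Lambda$ be any PPT operation. By (4) and (5),

$$
\mathrm{Tr}\,W_t\Lambda(X_t)=\mathrm{Tr}\,W_t^\Gamma\Lambda(X_t)^\Gamma\le\|X_t^\Gamma\|_1 .
$$

Take $H=\frac12(\ln\rho_E-\ln\rho_R-\ln\rho_B)$, with mean $\frac12(S+I_e)$ and variance $\frac14V_m$. Then

$$
X_t=\tau^{1/4}\big(\tau^{it/2}\rho_{RB}^{1/2}\,\tau^{-it/2}\big)\tau^{1/4}.
$$

The operator in parentheses has Hilbert–Schmidt norm one, so (6) allows $c=1$.

Finally take $H=-\ln\rho_R$, with mean $S$ and variance $V$. Now

$$
X_t=\rho_R^{z}\rho_{RB}\rho_R^{\bar z}=\tau^{1/4}\big(\rho_R^{it}K^{1/2}\rho_{RB}K^{1/2}\rho_R^{-it}\big)\tau^{1/4}.
$$

By (1) and (6), we may take $c=\sqrt{F_P}$.

Inserting these values in (7) gives the following result. *Let $\sigma$ be any state whose fidelity with $\Lambda(\rho_{RB})$ is at least $F>0$. If $\Lambda$ is a local decoder, then*

$$
I(\sigma)\le I_e+\ln\frac1F+\Big(\sqrt{V_c(\rho_{RB})}+\sqrt{V_c(\sigma)}\Big)g(F). \tag{10}
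$$

*If $\Lambda$ is a PPT operation, then*

$$
I(\sigma)\le\frac{S+I_e}{2}+\ln\frac1F+\Big(\tfrac12\sqrt{V_m}+\sqrt{V_c(\sigma)}\Big)g(F), \tag{11}
$$

$$
I(\sigma)\le S-\frac12\ln\frac1{F_P}+\ln\frac1F+\Big(\sqrt V+\sqrt{V_c(\sigma)}\Big)g(F). \tag{12}
$$

At $F=1$, (10) is the data processing inequality of [1]. With $\Lambda$ the identity, it is a continuity bound for the conditional entropy that involves no dimension. Bao and March [18] obtained a bound in terms of variances for the unconditional entropy, by comparing sorted spectra. The conditional entropy variance also occurs in the fidelity bounds of Tan and Tan [9], where it is estimated by the dimension.

At $F=1$, (11) says that cooperation can at most halve the loss $\delta$. For LOCC this follows from the properties of squashed entanglement [19]. Our interest is in the case $F<1$.

## 7. Error correction

We now take $\sigma=\Psi$, for which $I(\sigma)=S$ and $V_c(\sigma)=V$. Together, (2) and (10) give

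$$
\ln\frac1{F_{\rm loc}}\ \le\ \delta\ \le\ \ln\frac1{F_{\rm loc}}+\Big(\sqrt V+\sqrt{V_c(\rho_{RB})}\Big)g(F_{\rm loc}). \tag{13}
$$

This is a two-sided, dimension-free form of the criterion of [1].

Inequalities (11) and (12) give the corresponding statements for a sender who helps. *If a PPT operation restores $\Psi$ with fidelity $F>0$, then*

$$
\delta\le2\ln\frac1F+\big(2\sqrt V+\sqrt{V_m}\big)g(F), \tag{14}
$$

*and the Petz decoder, acting without any help, satisfies*

$$
\boxed{\ \ln\frac1{F_P}\le2\ln\frac1F+4\sqrt{V\,\frac{1-F}{F}}\ } \tag{15}
$$

The error term in (15) depends on the input state only, and not on the channel. Put $F=1-\epsilon$. Using $e^{-x}\ge1-x$, we get $F_P\ge F^2-4F^{3/2}\sqrt{V\epsilon}$, and so

$$
1-F_{\rm loc}\le1-F_P\le2\epsilon+4\sqrt{V\epsilon}. \tag{16}
$$

For a maximally mixed code state, $V=0$, and hence

$$
F_{\rm PPT}^2\le F_P\le F_{\rm loc}\le F_{\rm PPT}. \tag{17}
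$$

Consider any family of codes, of any rate. By (17), two-way assisted correction of the maximally mixed code state has fidelity tending to one if and only if Petz decoding does. The two therefore have the same noise threshold. For local decoders this consequence of the Barnum–Knill theorem was noted in [7].

The term in $V$ can also be dropped, for any input, when the PPT operation $\Lambda$ commutes with the map $X\mapsto\rho_R^{1/2}X\rho_R^{1/2}$. To see this, put $W=\rho_R^{-1/2}\Psi\rho_R^{-1/2}$, which satisfies the hypothesis of (5). Then (1) and (4)–(6) give

$$
F=\mathrm{Tr}\,W\Lambda\big(\rho_R^{1/2}\rho_{RB}\rho_R^{1/2}\big)\le\sqrt{F_P}.
$$

Every local decoder commutes with this map, so the Barnum–Knill inequality in (2) is a special case.

## 8. Optimality

Let $\Phi_d$ denote a maximally entangled state of Schmidt rank $d$.

### Depolarization and erasure

Take $\Psi=\Phi_d$ and the depolarizing channel with

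$$
\rho_{RB}=F\Phi_d+(1-F)\frac{1-\Phi_d}{d^2-1},\qquad d^{-2}\le F<1 .
$$

With $\lambda=\ln[F(d^2-1)/(1-F)]$, we have

$$
\delta=\ln\frac1F+(1-F)\lambda,\qquad V=0,\qquad V_c(\rho_{RB})=V_m=F(1-F)\lambda^2 .
$$

For $\Lambda=\mathrm{id}$ and $\sigma=\Psi$, inequality (10) is therefore an *equality*. Every $F\in(0,1)$ occurs for large enough $d$. The two sides of (14) differ by $\ln(1/F)$, while $\lambda\to\infty$ as $d\to\infty$. So the function $g$ cannot be lowered at any point in (10), (11) or (14).

Complete erasure is the case $\rho_{RB}=1/d^2$. All three variances then vanish, $\delta=2\ln d$, and $F_P=F_{\rm loc}=d^{-2}$. If both parties prepare $|0\rangle$, they obtain $F=1/d$. This gives equality in (14) and (15), so the coefficient $2$ cannot be reduced.

### The coefficient 4

We use an embezzling state [20], in the form of the entanglement battery of [21]. Fix integers $a>b\ge1$ and a probability distribution $p_0,\dots,p_N$. Let

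$$
|L\rangle=\bigoplus_{n=0}^N\sqrt{p_n}\,|\Phi_{d_n}\rangle,\qquad d_n=a^nb^{N-n},
$$

where the blocks occupy orthogonal subspaces on each side.

Since $d_{n+1}b=d_na$, local isometries can map block $n+1$ of $L\otimes\Phi_b$ onto block $n$ of $L\otimes\Phi_a$. They can also map block $0$ into block $N$, preserving Schmidt vectors. The resulting state has overlap at least

$$
\gamma=\sum_{n=0}^{N-1}\sqrt{p_np_{n+1}} \tag{18}
$$

with $L\otimes\Phi_a$.

Take $b=1$ and $\Psi=L\otimes\Phi_a$, and let the channel discard the receiver's half of $\Phi_a$. Then $\delta=2\ln a$. The fidelity on the factor $\Phi_a$ alone is $a^{-2}$ for every local decoder, so (2) gives $F_P=F_{\rm loc}=a^{-2}$. If the sender also discards her half and both parties apply the isometries, they achieve $F\ge\gamma^2$.

Choose $p_n=2^{-N}\binom Nn$. Let $q_n=2^{-N-1}\binom{N+1}{n}$ and $u_n=(2n-N-1)/(N+1)$. Then $p_{n-1}=q_n(1+u_n)$ and $p_n=q_n(1-u_n)$. Since $\sqrt{1-x}\ge1-\frac x2-\frac{x^2}2$ on $[0,1]$,

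$$
\gamma=\sum_{n=0}^{N+1} q_n\sqrt{1-u_n^2}\ \ge\ 1-\frac1{2(N+1)}-\frac3{2(N+1)^2}.
$$

Hence $g(F)\le(1+o(1))/\sqrt N$ as $N\to\infty$.

On block $n$, the operator $-\ln\rho_Q$ equals $n\ln a-\ln p_n$ plus a constant. For any distribution on $N+1$ points, the second moment of $\ln p_n$ is $O(\ln^2N)$. Thus

$$
\sqrt V\le\tfrac12\sqrt N\ln a+O(\ln N).
$$

It follows that $\ln(1/F)\to0$ and $4\sqrt V g(F)\le(2+o(1))\ln a$, while the left side of (15) is $2\ln a$. So the coefficient $4$ cannot be reduced, even if the coefficient $2$ is increased and $F_P$ is replaced by $F_{\rm loc}$.

### The square root

For $v\ge0$ and $0<\epsilon\le1$, let $\Omega(v,\epsilon)$ be the supremum of $1-F_{\rm loc}$ over all inputs and channels with $V\le v$ and $F_{\rm PPT}\ge1-\epsilon$. We will show that

$$
\frac1{512}\min\{1,\ \epsilon+\sqrt{v\epsilon}\}\ \le\ \Omega(v,\epsilon)\ \le\ 4\min\{1,\ \epsilon+\sqrt{v\epsilon}\}. \tag{19}
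$$

The upper bound is (16). The lower bound will use only one classical message, from the receiver to the sender.

Take $a=b+1$, $N\ge b$ and $0<w\le\frac12$. Let

$$
|\Psi\rangle=\sqrt w\,|L\rangle|\Phi_a\rangle\ \oplus\ \sqrt{1-w}\,|\Phi_D\rangle,\qquad p_n=\frac2{N+2}\sin^2\frac{\pi(n+1)}{N+2},
$$

with $D$ to be fixed below. For this distribution, $\gamma=\cos\frac\pi{N+2}$. The channel applies one of the operators

$$
M_j=\frac{1\otimes(1-|j\rangle\langle j|)}{\sqrt b}\ \oplus\ \frac1{\sqrt a},\qquad j=1,\dots,a,
$$

and hands the value of $j$ to the receiver. Each outcome has probability $1/a$, and it replaces $\Phi_a$ in $\Psi$ by a copy of $\Phi_b$.

Given $j$, the sender's state has fidelity $(1-w+w\sqrt{b/a})^2$ with $\rho_R$. A local decoder cannot change this state, and fidelity does not decrease under a partial trace. Therefore

$$
1-F_{\rm loc}\ge w\big(1-\sqrt{b/a}\big)\ge\frac w{4b}. \tag{20}
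$$

If the receiver announces $j$, the two parties can apply the isometries that led to (18) on the first summand. They achieve

$$
1-F\le2w(1-\gamma)\le\frac{10w}{N^2}. \tag{21}
$$

It remains to estimate $V$. Put $\ell=\ln[d_0a(N+1)/w]$ and $x_n=(N+1)p_n\le2$. On block $n$ of the first summand, $-\ln\rho_Q$ equals

$$
\ell+n\ln(a/b)-\ln x_n .
$$

Choose $D=\lceil(1-w)e^\ell\rceil$. On the second summand, $-\ln\rho_Q$ then takes a single value $\ell_*\in[\ell,\ell+\ln2]$. We have

$$
|\ell+n\ln(a/b)-\ell_*|\le N/b .
$$

Also $\sum_np_n\ln^2x_n\le1$, because $x\ln^2x\le1$ on $(0,2]$. Bounding the variance by the second moment about $\ell_*$ gives

$$
V\le w\,(N/b+1)^2\le\frac{4wN^2}{b^2}. \tag{22}
$$

Suppose first that $\epsilon\le v\le1/\epsilon$. With $y=\min\{v,1\}$, choose

$$
w=\frac y{16},\qquad N=\big\lceil\sqrt{y/\epsilon}\,\big\rceil,\qquad b=\big\lceil N\sqrt{y/v}\,\big\rceil\le N .
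$$

Then (21) and (22) give $1-F\le\epsilon$ and $V\le v$. Both rounded quantities are at least one, so $b\le4y/\sqrt{v\epsilon}$. Hence (20) gives

$$
1-F_{\rm loc}\ge\frac{\sqrt{v\epsilon}}{256}\ge\frac{\epsilon+\sqrt{v\epsilon}}{512}.
$$

If $v>1/\epsilon$, use the example for $v=1/\epsilon$. If $v<\epsilon$, apply the operators $(1-|j\rangle\langle j|)/\sqrt b$ to the input $\Phi_a$ alone, with $b=\lceil1/\epsilon\rceil$. Then $V=0$, and $1-F_{\rm loc}=1/a$ lies between $\epsilon/3$ and $\epsilon$. This completes the proof of (19).

### Non-entangling operations

The PPT class cannot be replaced by the class of all channels that preserve separability. Let $P$ project onto the antisymmetric subspace $\wedge^n\mathbb C^d\subset\mathbb C^d\otimes\wedge^{n-1}\mathbb C^d$, and let $\rho_{RB}=P/\binom dn$. By symmetry $\rho_R=1/d$, so this state is the output of a channel with input $\Phi_d$, and $V=0$. For any local decoder,

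$$
F\le\frac{\mathrm{Tr}\,(\mathrm{id}\otimes\mathcal D^\dagger)(\Phi_d)}{\binom dn}=\frac{\binom d{n-1}}{d\binom dn}\le\frac1{d-n+1}.
$$

A product state has overlap at most $1/n$ with $P$, because a fermionic creation operator has norm one. Put $M=(n/d)P$ and

$$
\Lambda(X)=\mathrm{Tr}(MX)\,\Phi_d+\mathrm{Tr}\big((1-M)X\big)\frac{1-\Phi_d}{d^2-1}.
$$

This channel sends separable states to isotropic states of fidelity at most $1/d$, and those are separable [22]. It restores $\Phi_d$ with fidelity $n/d$. For $d=r^2$ and $n=r^2-r$, that fidelity is $1-1/r$, whereas $F_{\rm loc}\le1/(r+1)$.

## 9. Remarks

The examples explain why the varentropy appears. When the Schmidt coefficients are spread over many scales, the two parties can rearrange them and hide a loss of entanglement in the spread. A receiver acting alone cannot do this. Inequality (15) measures how much can be hidden, and a flat spectrum leaves no room for it.

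Our conclusions are these.

- The data processing inequality of [1] holds for approximate processing in the dimension-free form (10), and equality is attained at every fidelity.
- Its consequence for error correction extends to two-way communication and to all PPT operations, in the dimension-free form (14).
- If such an operation corrects a channel with infidelity $\epsilon$, the Petz decoder corrects it with infidelity at most $2\epsilon+4\sqrt{V\epsilon}$. The order of this bound is optimal for all $V$ and $\epsilon$, and both constants in (15) are optimal.
- For maximally mixed code states, the Barnum–Knill bound holds against all PPT operations. It fails against general non-entangling operations.

We have not changed the achievability bound $F_P\ge e^{-\delta}$. We also do not claim that the function $g$ in (15) is the best possible at each intermediate fidelity. Finding the exact boundary of the attainable triples $(V,F_{\rm loc},F_{\rm PPT})$ remains open.
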